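# Collective modes from connectivity in spiking neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wakhloo and Mizera recently expressed the correlations and responses of a spiking network through its connectivity, with an error of order $1/N$ in each off-diagonal entry. We show that these errors add coherently, so that population fluctuations and outlying eigenvalues can be wrong at leading order. The missing term is a single ladder of diagrams built from the three- and four-point functions of one neuron. Including it lowers the error in operator norm from $O(1)$ to $O(\varepsilon)$, where $\varepsilon$ is the largest dressed coupling between two cells. In dense random networks $\varepsilon\le N^{-1/2+o(1)}$, but the connectivity need be neither random nor dense. The result holds at every order in the coupling, and at any coupling strength in networks whose perturbation series terminates.

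## Introduction

*A million small errors need not make a small error.* A theory may predict each of the $N^2$ correlations in a network accurately and still misjudge the variance of the population rate, which adds them all up. Which equations get both right?

Extending results for rate networks [2–4], Wakhloo and Mizera [1] showed that the cross-spectrum $C(\omega)$ and response $R(\omega)$ of an asynchronous spiking network obey

$$C=G\Lambda G^\dagger,\qquad R=G\Sigma,\qquad G=(I-\Sigma J)^{-1}. \tag{1}$$

Here $J$ is a random-plus-low-rank matrix of synaptic filters, and the gain $\Sigma$ and source $\Lambda$ are diagonal. Order by order in perturbation theory, the off-diagonal errors are $O(1/N)$. They point out that their argument controls entries and not operator norms. The distinction matters, because a matrix with entries $1/N$ can have an eigenvalue of order one.

In this Letter we show that such eigenvalues do occur, and we compute them. Equation (1) keeps its form, with

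$$\Sigma=(I+\Pi_RK)^{-1}\Pi_R,\qquad \Lambda=(I+\Pi_RK)^{-1}\big(\Pi_C-\Pi_RD\,\Pi_R^\dagger\big)(I+\Pi_RK)^{-\dagger}. \tag{2}$$

The diagonal matrices $K$ and $D$ describe the feedback and the noise that each cell receives from the network. The matrices $\Pi_C$ and $\Pi_R$ are the blocks of

$$\Pi=\chi+\mathcal L,\qquad \mathcal L=\gamma_3B\gamma_3+\gamma_3B\gamma_4B\gamma_3+\gamma_3B\gamma_4B\gamma_4B\gamma_3+\cdots. \tag{3}$$

In this expression $\chi,\gamma_3,\gamma_4$ are the second, third and fourth cumulants of a single-cell problem, and $B$ is the entrywise square of a dressed coupling. Dropping the ladder $\mathcal L$ gives the diagonal theory of [1].

We prove that Eqs. (1)–(3) give $C$ and $R$ up to $O(\varepsilon)$ in operator norm. This is the norm that controls every eigenvalue of $C$ and the variance of every normalized population readout. The proof is deterministic and applies to any $J$ of bounded operator norm. We outline it in the main text and give it in full in the Supplemental Material (SM).

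Expanding around a self-consistent single-site problem is the dual-fermion and dual-boson method of condensed matter physics [5,6]. Our bound on its remainder refines the graph-sum estimates of Mingo and Speicher [7].

## Model

Neuron $i$ converts an input current into a spike train or rate $\psi_i$ by a causal, possibly random rule. The rule includes membrane dynamics, reset and private noise, and different cells use independent noise. The input is

$$\eta_i(t)=\mu_i+g\sum_j\int J_{ij}(t-s)\,[\psi_j(s)-m_j]\,ds+\xi_i(t). \tag{4}$$

Here $m_j=\langle\psi_j\rangle$, $\mu_i$ is the mean input, and $\xi_i$ is a probe that is set to zero after differentiation. We take $J_{ii}=0$, and $J(\tau)=0$ for $\tau\le0$.

The parameter $g$ counts orders, and the physical network has $g=1$. We write $X^{(n)}$ for the coefficient of $g^n$ in $X$. One may expand at fixed $\mu$ or at fixed external drive. In the second case $\mu$ is itself a series in $g$. We regard $\mu$ as known, since the drive and the measured rates determine it.

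**Conditions on neurons:** Let $\tilde\psi_i(t)$ stand for the derivative $\delta/\delta\xi_i(t)$. We assume that each joint cumulant of $\psi_i$ and $\tilde\psi_i$ at $g=0$ is dominated, uniformly in $i$, by a finite measure on the time differences. We also assume that each $\mu_i^{(n)}$ is bounded uniformly in $i$.

For a Poisson cell of intensity $\phi_i(\eta_i)$, a cumulant with $a$ legs $\tilde\psi$ and at least one leg $\psi$ is the $a$th derivative of $\phi_i$ at the mean input, with all times equal. The first condition then holds when these derivatives are bounded. For other cells it is a hypothesis, like the integrability assumed in [1].

**Conditions on connections:** We assume that $\sup_\tau\|J(\tau)\|$ and $\int\|J(\tau)\|\,d\tau$ are bounded, where $\|\cdot\|$ is the operator norm. We assume no distribution for $J$.

## Spike covariance

Let $C_{ij}(\tau)=\mathrm{Cov}(\psi_i(t+\tau),\psi_j(t))$ and $R_{ij}(\tau)=\delta\langle\psi_i(t+\tau)\rangle/\delta\xi_j(t)$. In frequency space, and in the components $(\psi,\tilde\psi)$, put

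$$\mathcal C=\begin{pmatrix}C&R\\R^\dagger&0\end{pmatrix},\qquad \mathcal J_0=\begin{pmatrix}0&J^\dagger\\J&0\end{pmatrix},\qquad \Delta=\begin{pmatrix}0&K^\dagger\\K&D\end{pmatrix}.$$

**Dressed coupling.** Define

$$\mathcal J=g\mathcal J_0-\Delta,\qquad \mathcal W=\mathcal J+\mathcal J\mathcal C\mathcal J=\begin{pmatrix}0&P^\dagger\\P&Q\end{pmatrix}. \tag{5}$$

We fix the diagonal matrices $K$ and $D$ by requiring $\mathcal W_{ii}=0$ for every cell $i$. Up to the local subtractions in Eq. (5), $P_{ij}$ is the input that a spike of $j$ evokes in $i$ along all paths, and $Q_{ij}$ is the covariance of the two inputs. Our small parameter is

$$\varepsilon_n=\max_{l\le n}\ \sup_\tau\ \max_{i\ne j}\big|\mathcal W^{(l)}_{ij}(\tau)\big|,$$

where the maximum includes the components. Small $\varepsilon_n$ is a quantitative version of the asynchronous state.

**Single-cell problem.** Drive cell $i$ alone with the mean input $\mu_i$, the feedback $K_i*(\psi_i-m_i)$, and Gaussian noise of spectrum $D_i$. Let $\chi,\gamma_3,\gamma_4$ be the resulting cumulants of $(\psi_i,\tilde\psi_i)$, regarded as diagonal in the cell index.

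Let a Greek index denote a component together with a time, and set

$$B_{i\alpha\beta,\,j\alpha'\beta'}=\tfrac12\,\mathcal W_{ij}^{\alpha\alpha'}\,\mathcal W_{ij}^{\beta\beta'}.$$

In Eq. (3), each $B$ is contracted with two legs of the cumulant on either side of it.

**Ladder equations.** The closed theory is

$$\Pi=\chi+\mathcal L,\qquad \mathcal C=\Pi+\Pi\mathcal J\mathcal C,\qquad \mathcal W_{ii}=0,\qquad m_i=\langle\psi_i\rangle_{\rm single\ cell}. \tag{6}$$

These equations have a unique solution as a series in $g$, which we mark "lad". Appendix A rewrites them as Eqs. (1) and (2).

**Theorem 1.** *For every $n$,*

$$\sup_\omega\big\|C^{(n)}-C^{(n)}_{\rm lad}\big\|+\sup_\omega\big\|R^{(n)}-R^{(n)}_{\rm lad}\big\|\le c_n\,\varepsilon_n. \tag{7}$$

*The constant $c_n$ is polynomial in the bounds assumed above and otherwise independent of $N$ and $J$. One may compute $\varepsilon_n$ from either the exact network or the ladder solution.*

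The hypothesis of asynchrony can therefore be checked on the solution of Eq. (6). For random networks it holds automatically.

**Theorem 2.** *Let $J(\tau)=\sum_aW^ah_a(\tau)$, with finitely many bounded, integrable, causal filters $h_a$, and expand at a fixed deterministic drive. Suppose that the weights of different unordered pairs $\{i,j\}$ are independent and that, for some $1\le k\le N$,*

$$|\mathbb EW^a_{ij}|\le \frac{b_1}{N},\qquad \mathbb E|W^a_{ij}|^q\le \frac{b_q}{N}\,k^{1-q/2}\quad(q\ge2).$$

*Then for all $n,\delta,p>0$ and large $N$, the left side of Eq. (7) is at most $N^\delta k^{-1/2}$ with probability at least $1-N^{-p}$.*

The case $k=N$ is the dense, partially symmetric ensemble of [1], with a structured part of size $1/N$. Smaller $k$ describes sparse networks with $k$ inputs per cell.

For some networks the bounds are not merely perturbative.

**Theorem 3.** *Let the cells be Poisson, with polynomial intensities of bounded degree. Suppose that either*

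- *(a) the network is feedforward with a bounded number of layers, or*
- *(b) it is recurrent, all delays are at least $\tau_0>0$, and it is started at time $0$ and observed until a fixed time $T$.*

*Then the exact and ladder series terminate at an order independent of $N$. Theorems 1 and 2 hold for $C$ and $R$ themselves at $g=1$, whatever the coupling strength.*

In case (b) the drive may depend on time, and the norm is that of Sec. SM.3.

## Derivation

We move $\Delta$ into the single-cell problem and expand in the remaining interaction $\mathcal J$. The vertices of the expansion are single-cell cumulants.

Three standard resummations follow. Tadpoles cancel because the interaction is centered. Chains are summed by the Dyson equation in Eq. (6). Insertions on a line replace $\mathcal J$ by $\mathcal W$. What remains of $\Pi$ is a sum of *skeletons*, graphs that become 3-edge-connected when their two roots are joined by an edge. None has a loop, because $\mathcal W_{ii}=0$.

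**Which skeletons survive.** Counting the size of entries does not give an operator norm. We instead orient a skeleton from one root to the other and read it as a circuit, whose gates are bounded operators on tensor powers of $\mathbb C^N$. This bounds each diagram independently of $N$.

We then look for two adjacent vertices that can be fused into a gate of norm $O(\varepsilon)$. A combinatorial argument shows that such a pair exists unless the graph is a path with every edge doubled. Those paths are the terms of $\mathcal L$. An induction on the order in $g$ carries the bound through the self-consistency conditions.

**The diagonal theory.** The same estimates show what the diagonal theory does capture.

**Corollary.** *Replacing $\Pi$ by $\chi$ in the exact Dyson equation changes $C^{(n)}$ and $R^{(n)}$ by $O(\varepsilon_n\sqrt N)$ in Frobenius norm.*

For $\varepsilon_n\sim N^{-1/2}$ this is a root-mean-square error of $1/N$ per entry, as in [1,4], now without randomness. It also shows that the correction has at most $O(\varepsilon_n^2N)$ singular values of order one. The ladder therefore acts on a few collective modes.

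## Collective modes

**Recurrent networks.** For Poisson cells at fixed $\mu$, the ladder first contributes at order $g^2$, where it adds

$$\tfrac12\,\phi_i''\,\phi_j'\,J_{ij}(\tau)^2$$

to $R_{ij}(\tau)$. Stimulating $j$ raises its rate, and with it the variance of the input to $i$. Because the weight is squared, excitation and inhibition do not cancel.

For identical cells with equal mean inputs, the static response of the population rate to a uniform input changes by $\frac12g^2\phi''\phi'N^{-1}\sum_{ij}\int J_{ij}^2\,d\tau$. This is of order one whenever $\phi'\phi''\ne0$ and the weights have the usual $N^{-1/2}$ scale.

**A solvable network.** Take $N$ Poisson sources $l$ of intensity $\nu+\xi_l$. They drive $N$ Poisson targets $i$ of intensity $(x_i+\xi_i)^2$, where

$$x_i=\sum_lW_{il}\,h*\psi_l,\qquad W_{il}=\pm N^{-1/2},\qquad \textstyle\int h=0.$$

Put $a(\tau)=\int h(s+\tau)h(s)\,ds$ and $b(\tau)=\int h(s+\tau)^2h(s)^2\,ds$. Appendix B gives, exactly,

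$$C_{ij}(\tau)=\nu a(0)\,\delta_{ij}\,\delta(\tau)+2\nu^2(WW^\top)_{ij}^2\,a(\tau)^2+\frac{\nu\,b(\tau)}N,\qquad C_{il}(\tau)=\nu R_{il}(\tau)=\frac{\nu\,h(\tau)^2}{N}. \tag{8}$$

The ladder equations reproduce Eq. (8) with no error.

The diagonal theory does not. The mean gain of each target is zero, so $\Sigma J=0$ and the predicted covariance is diagonal. Let $E=\int h^2$. At $\omega=0$ this prediction misses at least $\nu E^2(1-1/N)$ of the power in the normalized population mode of the targets. This holds for every choice of signs, including independent random signs.

If $W$ is a normalized Hadamard matrix, the target spectrum has $N-1$ equal eigenvalues and one outlier, which exceeds them by $\nu E^2$. For $h$ supported on an interval of length $T_0$, the ratio of this excess to the other eigenvalues is at least $(1/E+4\nu T_0)^{-1}$. It can be arbitrarily large.

The example is consistent with the entrywise estimates of [1]. It shows that they cannot be strengthened to operator norm without a new term.

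**Inverse problem.** In the same network $C_{il}$ is causal and $C_{ll}(\omega)=\nu$. The monosynaptic inversion formula of [1] therefore returns

$$\hat V_{il}(\tau)=C_{il}(\tau)/\nu=h(\tau)^2/N,$$

although the effective connectivity defined there vanishes. Each entry is accurate to $1/N$. Together the errors form an excitatory rank-one matrix of norm $E$ at zero frequency. Low-rank structure inferred from correlations can thus come from the squares of unstructured weights.

## Discussion

We have obtained equations for correlations and responses that are accurate along every direction in activity space. The closest earlier results are entrywise or Frobenius-norm estimates for random dense networks [1–4]. We go beyond them in three ways:

1. The operator-norm error vanishes with $\varepsilon$, whereas that of the diagonal theory can be of order one.
2. The connectivity may be deterministic or sparse.
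3. The self-energy errors are propagated to $C$ and $R$ in norm, with no assumption about how they add.

Several ingredients have precedents. The condition $\mathcal W_{ii}=0$ parallels the self-consistency conditions of dual-boson theory [5] and adaptive TAP theory [8]. Ladders were identified by power counting as the leading $1/d$ correction on a lattice [6]. Gorini, Jones, Kunisky and Pesenti [9] showed that normalized scalar sums over 2-edge-connected graphs other than cacti vanish for classes of delocalized matrices. Our Proposition 2 is a two-root, operator-norm statement of a similar kind.

Coupling through the input variance appears in linearized spiking theories [10] and in a mean-field treatment of population fluctuations [11]. Quadratic corrections to linear equivalence are known for kernel matrices [12,13].

The result has limits. Outside the networks of Theorem 3 it holds order by order, as does the derivation in [1], and we do not prove that the series converges. Tightly balanced networks, whose mean connectivity has norm $\sqrt N$, are treated in [1] but violate our condition on connections. We also do not track the high-frequency decay of the errors.

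## Appendix A: Block form of the equations

A nonzero vertex has a $\psi$ leg at its latest time. A line attached to a $\psi$ leg is of type $P$ and ends at a strictly later time. The latest leg of a diagram is therefore a root of type $\psi$ (compare Proposition 1 of [1]).

By induction on the order, the $\tilde\psi\tilde\psi$ block of $\Pi$ vanishes, and $\Pi_R$, $K$ and $P$ are causal. This holds in both the exact and the ladder theory.

Set $g=1$ and $A=J-K$. The Dyson equation reads

$$R=\Pi_R+\Pi_RAR,\qquad C=\Pi_C+\Pi_RAC+(\Pi_CA^\dagger-\Pi_RD)R^\dagger.$$

With $\tilde G=(I-\Pi_RA)^{-1}$ we have $R=\tilde G\Pi_R$ and $A^\dagger R^\dagger=\tilde G^\dagger-I$. Hence

$$C=\tilde G(\Pi_C-\Pi_RD\Pi_R^\dagger)\tilde G^\dagger.$$

The factorization $I-\Pi_RA=(I+\Pi_RK)(I-\Sigma J)$ gives Eqs. (1) and (2). The blocks of $\mathcal W$ are

$$P=A+ARA,\qquad Q=ACA^\dagger-D-ARD-DR^\dagger A^\dagger.$$

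For $\mathcal L=0$, write $r_i$ and $c_i$ for the single-cell response and spectrum. Then

$$\Sigma_{ii}=\frac{r_i}{1+K_ir_i},\qquad \Lambda_{ii}=\frac{c_i-|r_i|^2D_i}{|1+K_ir_i|^2}.$$

These are the expressions of [1], with $K_i$ and $D_i$ in place of its two sums over presynaptic cells.

## Appendix B: The solvable network

Every cumulant of a Poisson source equals $\nu$ times delta functions. Hence $\langle x_i\rangle=0$, the covariance of $x_i$ and $x_j$ is $\nu(WW^\top)_{ij}a(\tau)$, and the cumulant of $(x_i,x_i,x_j,x_j)$ is $\nu b(\tau)/N$. The covariance of $x_i^2$ and $x_j^2$ is this cumulant plus twice the squared covariance. Adding the shot noise of the targets gives $C_{ij}$.

Similarly, $C_{il}=\nu W_{il}^2h^2$ is a third cumulant, and $R_{il}=W_{il}^2h^2$ is the derivative of $\langle x_i^2\rangle$ with respect to the source intensity. The ratio quoted in the main text follows from $\int a^2\le2T_0E^2$.

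In the ladder theory $K=0$, $D_l=0$ and $D_i=\nu a$. The only nonzero lines are $P_{il}=W_{il}h$ and, for $i\ne j$, $Q_{ij}=\nu(WW^\top)_{ij}a$. No line attaches to the $\psi$ leg of a target, so a target cannot be an inner vertex of a ladder. Three ladders remain:

- target–target, which gives $2Q_{ij}^2$;
- target–source–target, which gives $\nu b/N$;
- target–source, which gives $C_{il}$ and $R_{il}$.

The single-cell term supplies $\nu a(0)\delta+2\nu^2a^2$ on the diagonal. Finally $\Pi_RJ=\Pi_RD=0$, so $\mathcal C=\Pi$, which is Eq. (8).

# Supplemental material

## SM.1 Diagrammatic proof

### SM.1.1 Setup

We work in the time domain, where products are convolutions. For $\mathcal C$ and $\Pi$ we use the norm $\|X\|_1=\int\|X(d\tau)\|$, which bounds $\sup_\omega\|X(\omega)\|$. For the lines $\mathcal J,\Delta,\mathcal W$ we use $\|X\|_*=\|X\|_1+\sup_\tau\|X(\tau)\|$. Then

$$\|XY\|_1\le\|X\|_1\|Y\|_1,\qquad \|XY\|_*\le\|X\|_*\|Y\|_1,$$

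and likewise with the factors reversed. Taking the part diagonal in the cell index increases neither norm.

The norm of a family of vertices is the infimum of the masses of measures on the time differences that dominate it for all cells. For $m$ we use $\max_i|m_i|$.

### SM.1.2 Skeleton expansion

Let $\Phi=(\psi-m,\tilde\psi)$. In the response-field formalism [14], network averages are uncoupled averages weighted by

$$e^{\frac g2\Phi^\top\mathcal J_0\Phi}=e^{\frac12\Phi^\top\Delta\Phi}\,e^{\frac12\Phi^\top\mathcal J\Phi}.$$

The first factor on the right defines the single-cell problem. The kernel $D$ enters only through Wick contractions, so its positivity is not needed. Expanding the second factor writes each cumulant as a sum of connected graphs, with lines $\mathcal J$ and single-cell cumulants of $\Phi$ as vertices. The vertices carrying the external legs are the *roots*.

The condition $\mathcal W_{ii}=0$ is equivalent to

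$$\Delta=\mathrm{diag}(\mathcal J\mathcal C\mathcal J),\qquad \mathcal W=g\mathcal J_0+\mathrm{offdiag}(\mathcal J\mathcal C\mathcal J). \tag{S1}$$

Since $\mathcal J=O(g)$, this determines $\Delta=O(g^2)$ order by order.

For a set $U$ of vertices, let $\partial U$ be the number of edges with exactly one end in $U$. A *skeleton* is a connected, loopless, bridgeless multigraph in which $\partial U\ge3$ for every nonempty set $U$ containing no root. A *ladder* is a path between two distinct roots with every edge doubled.

**Proposition 1.** *The exact network satisfies Eq. (S1) and*

$$\mathcal C=\Pi+\Pi\mathcal J\mathcal C,\qquad \Pi=\chi+\mathcal L+\mathcal E,\qquad m_i=\langle\psi_i\rangle_{\rm single\ cell}+e_i. \tag{S2}$$

*Here $\mathcal E$ sums the two-root skeletons that have an edge and are not ladders, and $e$ sums the one-root skeletons that have an edge. All their lines are $\mathcal W$.*

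*Proof.* This is the usual passage to skeletons [15]. Each decomposition below is unique, so the symmetry factors multiply.

A root-free subgraph attached by a single line sums to $\mathcal J\langle\Phi\rangle=0$. Every remaining bridge separates the roots. Cutting these bridges gives the Dyson equation, with $\Pi$ the sum of bridgeless graphs.

In a bridgeless graph, consider root-free sets with $\partial U=2$. If two such sets intersect, then

$$\partial(U\cup U')\le\partial U+\partial U'-\partial(U\cap U')\le2.$$

If they are disjoint and adjacent, again $\partial(U\cup U')\le2$. The maximal such sets are therefore disjoint and nonadjacent. Replace each, together with its two boundary edges, by one line. In the resulting graph every nonempty root-free set has $\partial U\ge3$.

Conversely, start from such a graph and replace its lines by terms of $\mathcal J+\mathcal J\mathcal C\mathcal J$. Any root-free set containing an original vertex still has $\partial U\ge3$, so the maximal sets are exactly the insertions. Summing the insertions makes every line $\mathcal W$, and loops vanish because $\mathcal W_{ii}=0$.

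The edgeless graph gives $\chi$. A ladder carries a symmetry factor $\frac12$ for each double edge, so the ladders sum to $\mathcal L$. The same reduction applied to $\langle\Phi\rangle=0$ gives the equation for $m$. ∎

### SM.1.3 Graph sums

Let $H$ be a multigraph with roots $s$ and $t$, possibly equal. Attach an $N\times N$ matrix $A^f$ to each edge $f$, and a weight $d_v:\{1,\dots,N\}\to\mathbb C$ with $|d_v|\le1$ to each vertex $v$. Define

$$X_{ij}=\sum_{x:\ x_s=i,\ x_t=j}\ \prod_vd_v(x_v)\prod_{f=uv}A^f_{x_ux_v},$$

where $x$ runs over labelings of the vertices by cells. Write $|A|_\infty$ for the largest modulus of an entry of $A$.

**Proposition 2.** *If $H$ is a skeleton, then $\|X\|\le\prod_f\|A^f\|$. If, in addition, $H$ has an edge and is not a ladder, there is an edge $e$, depending only on $H$ and its roots, such that*

$$\|X\|\le|A^e|_\infty\prod_{f\ne e}\|A^f\|. \tag{S3}$$

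The first bound and the circuit in Step 1 are due to Mingo and Speicher [7]. The new statement is Eq. (S3).

*Proof.* By homogeneity, take all $\|A^f\|=1$. Let $H^+$ be $H$ with an extra edge $st$.

*Step 1: circuits.* Suppose $s\ne t$ and $H^+$ has no cut vertex. By the $st$-numbering theorem [16], the vertices can be ordered from $s$ to $t$ so that every other vertex has both an earlier and a later neighbor. Direct all edges forward. Give $s$ an incoming wire and $t$ an outgoing wire.

Each wire carries $\mathbb C^N$. An edge acts by its matrix or its transpose. A vertex maps its incoming wires to its outgoing wires by

$$\sum_id_v(i)\,|i\cdots i\rangle\langle i\cdots i|.$$

The composition of these contractions is $X^\top$, so $\|X\|\le1$.

*Step 2: one root.* Let $H$ be any loopless, bridgeless, connected graph with $s=t$. Then $X$ is diagonal, and we claim $|X_{ii}|\le1$.

Summing over a terminal block of $H$ produces a weight at the vertex where the block is attached, so it suffices to treat a single block. Remove an edge $e=sv$, and let $Y$ be the sum for $H-e$ with roots $s,v$. Step 1 gives $\|Y\|\le1$, so

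$$|X_{ii}|=\Big|\sum_jA^e_{ij}Y_{ij}\Big|\le1.$$

Now let $H$ be a one-root skeleton, and take any edge $e=sv$. Then $|X_{ii}|\le|A^e|_\infty\sum_j|Y_{ij}|$. For fixed $i$, the last sum is a one-root sum on $H-e$ with an extra weight of modulus one at $v$. Since $H$ is 3-edge-connected, $H-e$ is bridgeless, and that sum is at most $1$. This proves Eq. (S3) for $s=t$.

*Step 3: cut vertices.* Let $s\ne t$. If $H^+$ has a cut vertex, then $H$ consists of the block of $H^+$ containing the extra edge, with that edge removed, and of one-root skeletons hanging from its vertices. Step 2 turns each hanging piece into a weight bounded by $|A^e|_\infty$ for one of its edges. Step 1 bounds the rest. We may therefore assume that $H^+$ has no cut vertex, and we orient $H$ as in Step 1.

*Step 4: fusing two vertices.* Suppose $\ell\ge1$ edges run from $u$ to $v$. Set $\alpha=1$ if $u$ also sends an edge to another vertex, and $\beta=1$ if $v$ also receives an edge from another vertex. Otherwise set them to zero. Call $(u,v)$ *good* if

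- no directed path of length two or more leads from $u$ to $v$, and
- $\ell+\alpha+\beta\ge3$.

By the first condition, fusing $u$ and $v$ leaves the circuit acyclic. Let $Z$ be the entrywise product of the $\ell$ matrices, with $i$ labeling $u$ and $j$ labeling $v$. Let $e$ be one of these edges. Apart from weights and the merging and copying of wires, the fused gate is as follows.

| $(\alpha,\beta)$ | Gate | Norm | Edges |
|---|---|---|---|
| $(1,1)$ | $\lvert i,j\rangle\mapsto Z_{ij}\lvert i,j\rangle$ | largest entry of $Z$ | $\ell\ge1$ |
| $(1,0)$ | $\lvert i\rangle\mapsto\sum_jZ_{ij}\lvert i,j\rangle$ | largest Euclidean row norm | $\ell\ge2$ |
| $(0,1)$ | $\lvert i,j\rangle\mapsto Z_{ij}\lvert j\rangle$ | largest Euclidean column norm | $\ell\ge2$ |
| $(0,0)$ | $\lvert i\rangle\mapsto\sum_jZ_{ij}\lvert j\rangle$ | $\lVert Z\rVert$ | $\ell\ge3$ |

Rows and columns of each $A^f$ have Euclidean norm at most $1$. In the first three cases the norm is therefore at most $|A^e|_\infty$. In the last case, Cauchy–Schwarz applied to two of the other matrices bounds every absolute row and column sum of $Z$ by $|A^e|_\infty$. The Schur test then gives $\|Z\|\le|A^e|_\infty$. A good pair thus implies Eq. (S3).

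*Step 5: a skeleton without a good pair is a ladder.* Call $u$ a parent of $v$ if an edge runs from $u$ to $v$. Suppose some vertex has two distinct parents. Let $v$ be the first such vertex and $u$ its latest parent.

No longer path leads from $u$ to $v$, since it would end through a later parent. Here $\beta=1$ and the pair is not good, so $\ell=1$ and $\alpha=0$. Exactly one edge therefore leaves $U=\{u\}$.

We enlarge $U$ backward. At each stage exactly one edge leaves $U$, and all edges entering $U$ end at its earliest vertex $w$. If $w\ne s$, then $U$ contains no root, so $\partial U\ge3$ and at least two edges enter $w$. They come from a single parent $w'$, because $w$ precedes $v$. No longer path leads from $w'$ to $w$, and $(w',w)$ is not good, so $w'$ has no other outgoing edge. Adding $w'$ to $U$ preserves both properties.

Eventually $U$ contains $s$. No edge then enters $U$ and one edge leaves it. This edge is a bridge, a contradiction.

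Every vertex other than $s$ therefore has one parent. Only $t$ lacks an outgoing edge, so $H$ is a path with multiple edges. Each link has $\ell\ge2$ because there is no bridge, and $\ell\le2$ because there is no good pair. Hence $H$ is a ladder. ∎

### SM.1.4 Time integrals

**Proposition 3.** *The value of a skeleton is a bounded multilinear function of its lines and vertices, with a bound independent of $N$. For a skeleton in $\mathcal E$ or $e$, the norm of one line may be replaced in this bound by $\sup_\tau|\mathcal W(\tau)|_\infty$.*

*Proof.* Write each vertex as its dominating measure times a function of modulus at most one. Fix all times and components, and apply Proposition 2 to the sum over cells.

Choose a spanning tree that avoids the distinguished edge. This is possible because that edge is not a bridge. Bound the lines outside the tree by their suprema. Fix the time of one root leg, and integrate the positions of the other vertices from the leaves inward, using the integrability of the tree lines. The remaining integrals run over time differences within vertices and give the masses of their measures. ∎

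The same spanning-tree estimate, with no sum over cells, applies to the single-cell problem. Each coefficient of a single-cell cumulant is a finite sum of bounded multilinear expressions in the coefficients of $\Delta$, $m$ and $\mu$.

### SM.1.5 Closure

*Proof of Theorem 1.* Equations (S1) and (S2) are triangular. At order $n$:

1. $\Delta^{(n)}$ and $\mathcal W^{(n)}$ depend only on lower orders, because $\mathcal J=O(g)$.
2. The single-cell cumulants depend on $\Delta$ through order $n$ and on $m$ through order $n-2$.
3. $m^{(n)}$ and $\Pi^{(n)}$ are finite sums of skeletons built from these quantities.
4. $\mathcal C^{(n)}$ follows from the Dyson equation.

The ladder theory is the same recursion with $\mathcal E=e=0$, so it has a unique solution. Every step is a finite sum of bounded multilinear maps. By induction, all coefficients of both theories are bounded by polynomials in the assumed constants.

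Let $\delta_n$ be the largest norm of a difference between exact and ladder coefficients of order at most $n$. Then $\delta_0=0$. Below, $c$ denotes constants of the kind allowed in the theorem.

By multilinearity, the differences in steps 1 and 2 are at most $c\,\delta_{n-1}$. Proposition 3 bounds $\mathcal E^{(n)}$ and $e^{(n)}$ by $c\,\varepsilon_n$. Steps 3 and 4 then give

$$\delta_n\le c\,(\delta_{n-1}+\varepsilon_n).$$

Iterating proves Eq. (7) with the exact $\varepsilon_n$. Step 1 also gives $\varepsilon_n\le\varepsilon_n^{\rm lad}+c\,\delta_{n-1}$, so the same recursion holds with $\varepsilon_n^{\rm lad}$. ∎

*Proof of the Corollary.* At fixed times, a ladder is a product of diagonal matrices and entrywise products $A\circ A'$. The first such product satisfies

$$\|A\circ A'\|_F\le|A|_\infty\sqrt N\,\|A'\|,$$

and the others satisfy $\|A\circ A'\|\le\|A\|\,\|A'\|$. Integrating as in Proposition 3 gives $\|\mathcal L^{(n)}\|_F\le c\,\varepsilon_n\sqrt N$. The same bound holds for $\mathcal E^{(n)}$, because $\|X\|_F\le\sqrt N\|X\|$.

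Replacing $\Pi$ by $\chi$ changes $\mathcal C$ by

$$(I-\chi\mathcal J)^{-1}(\mathcal L+\mathcal E)(I-\mathcal J\Pi)^{-1}.$$

The coefficients of the outer factors are bounded in operator norm, which proves the claim. ∎

## SM.2 Random connectivity

We use a higher-moment version of the multigraph counting in [1,3].

**Proposition 4.** *Under the hypotheses of Theorem 2, let $S$ be a sum over a fixed connected graph, with edges $W^a$ and deterministic real vertex weights of modulus at most one. If one vertex has a fixed label, then $\mathbb ES^{2p}\le c$. If two vertices have distinct fixed labels, then $\mathbb ES^{2p}\le c\,k^{-p}$.*

*Proof.* Expand $S^{2p}$, and group the terms by which labels coincide. There are boundedly many patterns. In each, merge vertices with equal labels, and call the set of edges between two merged vertices a *bundle*. Loops vanish because $W^a_{ii}=0$.

The expectation factorizes over bundles. By the moment conditions and Hölder's inequality, a bundle of $q\ge1$ edges contributes at most $c/N$, and also at most $c\,k^{-q/2}$.

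Choose a spanning forest of bundles, with one tree for each fixed label. Its factors $c/N$ pay for the sums over all free labels. This proves the first claim.

With two fixed labels, each of the $2p$ copies of the graph has an edge joining the two trees. These edges lie in bundles outside the forest, which together contribute at most $c\,k^{-p}$. ∎

*Proof of Theorem 2.* The same count gives $\mathbb E\,\mathrm{tr}(W^aW^{a\top})^p\le cN$.

Next expand directly around uncoupled cells at the fixed drive. Each $\mu_i^{(n)}$ with $n\ge1$ is a finite sum of time integrals of one-root sums $S$, against deterministic finite measures. The off-diagonal entries of $\mathcal C^{(n)}$ have the same form with two fixed labels. This remains true after multiplying $\mathcal C^{(n)}$ on either side by $W^a$ or its transpose.

Apply Minkowski's inequality to the time integrals. A maximum over pairs of cells costs a factor $N^{1/p}$ in the $L^{2p}$ norm. Taking $p$ large and applying Markov's inequality, we obtain the following for any $\delta>0$, outside an event whose probability is smaller than any fixed power of $1/N$:

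- $\|W^a\|$ and $\max_i|\mu_i^{(n)}|$ are at most $N^\delta$;
- the time integral of the largest of the above off-diagonal entries is at most $N^\delta k^{-1/2}$;
- $|W^a|_\infty\le N^\delta k^{-1/2}$.

By Sec. SM.1.5, the coefficients of $\Delta$ are then $N^{O(\delta)}$. Equation (S1) expresses the off-diagonal part of $\mathcal W$ through $J$ and the entries just bounded, convolved with the filters $h_a$ and the diagonal kernel $\Delta$. Hence $\varepsilon_n\le N^{O(\delta)}k^{-1/2}$. Since $c_n$ is polynomial in the bounds, Theorem 1 gives the claim after renaming $\delta$. ∎

## SM.3 Terminating series

*Proof of Theorem 3.* We first adapt the norms to case (b). Kernels now depend on two times in $[0,T]$. For $\mathcal C$ and $\Pi$ use $\iint\|X(dt,dt')\|$, and for lines use the supremum over both times. For vertices use dominating measures on all their times. The drive may be any bounded function of time.

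The product inequalities of Sec. SM.1.1 hold up to factors of $T$. Proposition 3 follows by bounding every line by its supremum. No other step used stationarity, so Theorems 1 and 2 hold in this norm.

In both cases, iterating the recursion writes every exact or ladder coefficient as a finite combination of diagrams with bare lines $J$ and uncoupled Poisson vertices. The diagonal projection in Eq. (S1) only forces some labels to coincide.

Let $d$ bound the degrees of the intensities. A nonzero vertex has at most $d$ incoming lines and at least one $\psi$ leg. That leg is either a root or the start of a line, which ends in a deeper layer in case (a) and at least $\tau_0$ later in case (b).

Every vertex can therefore be reached from a root by following at most $L$ lines backward, where $L$ is the number of layers or $\lceil T/\tau_0\rceil$. A two-root diagram thus has at most $2(d+\cdots+d^{L+1})$ lines. The same count, with at most four roots, applies to the other quantities in Eq. (6). All the series are polynomials in $g$, and the ladder polynomials solve Eq. (6) at $g=1$.

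The exact polynomials give the true covariance and response. Indeed, conditional on earlier layers or earlier time intervals of length $\tau_0$, the spikes are Poisson with polynomial intensities. Every moment then follows from finitely many applications of the Poisson moment formula, and is a polynomial in $g$. Summing the finitely many bounds on the coefficients proves the theorem. ∎
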